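\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Lloc}{L^{1}_{\mathrm{loc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

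\begin{document}

\title{Fluctuation identities for linear functionals of the local times of spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a spectrally negative L\'evy process we determine all limits in probability of linear combinations of its local times at an independent exponential time. Each limit comes from an additive functional, which may have unbounded variation. We find the law of every such functional at two-sided exit times in terms of scale functions solving a linear Volterra equation, and we determine when its Laplace transform is finite. The resolvent and the inverse local time are also treated. This extends identities of Li and Zhou for finitely many levels and of Noba and P\'erez for positive measures.
\end{abstract}

\section{Introduction}

Occupation times of a spectrally negative L\'evy process (SNLP) $X$ can often be described through its scale functions. This was done for half-lines in \cite{LaRZ}, for bounded intervals in \cite{LoRZ}, and for integrals $\int_0^t\omega(X_s)\,ds$ with locally bounded $\omega\geq0$ in \cite{LP}. Li and Zhou \cite{LZ} passed from occupation times to the local times $l(a,t)$. For $X$ of unbounded variation, levels $c<a_1<\dots<a_n<b$ and coefficients $p_j>0$, they proved
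\begin{equation}\label{LZ}
\Em_x\Big(\exp\big(-q\tau_b^+-\sum_{j=1}^np_jl(a_j,\tau_b^+)\big);\tau_b^+<\tau_c^-\Big)=\frac{\sW(x,c)}{\sW(b,c)},
\end{equation}
where $\tau^\pm$ are first passage times and $\sW$ is built explicitly from the scale function. They gave companion formulas for the exit at $c$, the resolvent and the inverse local time. The most general version of \eqref{LZ} that we know is due to Noba and P\'erez \cite{NP}. They allow bounded variation and replace the sum by $\int l(a,\tau_b^+)\nu(da)$ for a positive Radon measure $\nu$. Their function $\sW$ solves a Volterra equation driven by $\nu$. Related theorems of Ray--Knight type are in \cite{RC,Xu}.

Measures, even signed ones, do not exhaust the linear functionals of local times. Principal values and fractional derivatives are classical examples of other functionals \cite{BY,FG}, and their laws have been found in particular cases \cite{BY,Be97}. For these the Volterra equation would involve the product of a distribution with a rough function. Two questions arise. Which random variables are limits of sums $\sum p_jl(a_j,\cdot)$ with real $p_j$? Does \eqref{LZ} hold for all of them?

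We answer both questions for every SNLP with non-monotone paths. Theorem \ref{thm:closure} identifies the limits in probability at an independent exponential time. They are indexed by pairs $V=(\varphi,w)$, where $\varphi$ has locally finite truncated energy and $w$ is locally integrable. No moments or positivity are assumed. Theorems \ref{thm:exit} and \ref{thm:inverse} extend the identities of \cite{LZ} to all these functionals. For imaginary exponents they need no condition on $V$, so they always determine the law. Theorem \ref{thm:range} settles which real exponents give a finite expectation.

The form of our functionals is that of the zero energy part in Fukushima's decomposition \cite{FOT}. The truncation of large jumps goes back to Kuwae \cite{Ku}; see also \cite{OY} for Brownian motion and \cite{EW} for L\'evy processes. We remove the singularity of $V$ by factoring $e^{\lambda\varphi}$ out of the scale function. This device is used for generalized Feynman--Kac transforms \cite{CZ} and is related to the quasi-derivatives of \cite{SS}. Theorem \ref{thm:range} is a gauge theorem in the sense of \cite{ChZ}. What has to be shown here is that the transformed equation is a Volterra equation in $L^1$ for every SNLP, and that there are no other linear functionals. For the latter we recover $\varphi$ from the phase of a characteristic function.

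Section \ref{sec:pre} fixes notation. Section \ref{sec:main} states the results and gives examples, and Section \ref{sec:proof} contains the proofs.

\section{Preliminaries}\label{sec:pre}

Let $X$ be a L\'evy process with no positive jumps whose paths are not monotone. The facts recalled here can be found in \cite{Be96,KKR}. We write $\Pm_x$ for the law of $X$ started at $x$, and $\Pm=\Pm_0$. The Laplace exponent is
\[
\psi(\theta)=\gamma\theta+\frac{\sigma^2}{2}\theta^2+\int_{(-\infty,0)}\big(e^{\theta z}-1-\theta z\one_{\{z\geq-1\}}\big)\Pi(dz).
\]
Its right inverse is $\Phi$, and $\Psi(\xi)=-\psi(i\xi)$. Let $\sigma B$ be the Brownian part of $X$, $N$ its jump measure and $\widetilde N(ds,dz)=N(ds,dz)-ds\,\Pi(dz)$.

For $q\geq0$ the scale function $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and increasing on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. Put $W=W^{(0)}$. Then $W(0)=0$ exactly when $X$ has unbounded variation. Let $\tau_x^+=\inf\{t:X_t>x\}$ and $\tau_x^-=\inf\{t:X_t<x\}$. We fix $c<b$ and set
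\[
\tau=\tau_b^+\wedge\tau_c^-,\qquad \U=\{\tau_b^+<\tau_c^-\}.
\]
For $x\in[c,b]$ we have $\Pm_x(\U)=W(x-c)/W(b-c)$, and the potential density of $X$ killed at $\tau$ is
\begin{equation}\label{green}
g(x,y)=\frac{W(x-c)}{W(b-c)}W(b-y)-W(x-y)\leq W(b-c).
\end{equation}
If $\sigma=0$, then $X_\tau<c$ almost surely on $\U^c$, for $x\in(c,b)$. For $q>0$, let $e_q$ be an independent exponential time of rate $q$. The $q$-resolvent density of $X$ is
\begin{equation}\label{uq}
u^{(q)}(y)=\Phi'(q)e^{-\Phi(q)y}-W^{(q)}(-y).
\end{equation}
It is bounded, and it is bounded away from zero on compact sets.

For $\omega\in\Lloc$ put $L^\omega_t=\int_0^t\omega(X_s)\,ds$. By \eqref{green} and the Markov property,
\begin{equation}\label{kac}
\Em_x\big(|L^\omega_\tau|^j\big)\leq j!\,\big(W(b-c)\|\omega\|_{L^1(c,b)}\big)^j,\qquad j=1,2.
\end{equation}
Hence $\omega_n\to\omega$ in $\Lloc$ implies $L^{\omega_n}\to L^\omega$ uniformly on compact time intervals in probability (ucp). The local time is the limit in probability
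\begin{equation}\label{lt}
l(a,t)=\lim_{\varepsilon\to0+}\frac1\varepsilon\int_0^t\one_{\{a-\varepsilon\leq X_s<a\}}\,ds,
\end{equation}
and it is a density of the occupation measure. If $W(0)=0$, it is the usual continuous local time. If $W(0)>0$, it is $W(0)$ times the number of visits to $a$ during $(0,t]$, as in \cite{NP}.

Write $\Delta f(y,z)=f(y+z)-f(y)$, and define the generator and the energy density by
\[
\G f=\gamma f'+\frac{\sigma^2}2f''+\int\big(\Delta f-zf'\one_{\{z\geq-1\}}\big)\Pi(dz),\qquad
\Q f=\sigma^2|f'|^2+\int|\Delta f|^2\,\Pi(dz).
\]
Terms with a factor $\sigma$ are omitted when $\sigma=0$. Let $\F$ be the space of Borel functions $f\in L^2_{\mathrm{loc}}$, locally absolutely continuous if $\sigma>0$, with $\Q f\in\Lloc$. For $f\in\F$, $\G f$ is defined as a distribution by duality, and
\[
\tM^f_t=\sigma\int_0^tf'(X_s)\,dB_s+\int_0^t\!\!\int\Delta f(X_{s-},z)\,\widetilde N(ds,dz)
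\]
is a locally square integrable martingale by \eqref{kac}.

Some statements take a simpler form under the condition
\begin{equation}\tag{R}\label{R}
\int_\R\frac{d\xi}{1+\re\Psi(\xi)}<\infty .
\end{equation}
It holds if $\sigma>0$, and for stable processes of index $\alpha>1$. It fails in the bounded variation case and for $\psi(\theta)=\theta\log\theta$. We assume it only where this is stated.

\section{Main results}\label{sec:main}

\subsection{Linear functionals of local times}

Put $T(u)=\max(-1,\min(u,1))$ and $\Q_0\varphi=\sigma^2\varphi'^2+\int T(\Delta\varphi)^2\,\Pi(dz)$.

\begin{defn}
A \emph{generalized weight} is a pair $V=(\varphi,w)$ of real Borel functions on $\R$ such that $\varphi$ is locally absolutely continuous if $\sigma>0$, and $\Q_0\varphi,w\in\Lloc$. If \eqref{R} holds, we also require $\varphi$ to be continuous. The functional of $V$ is
\[
L^V_t=\varphi(X_t)-\varphi(X_0)-M^\varphi_t+L^w_t,
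\]
where, with $\Delta\varphi$ evaluated at $(X_{s-},z)$,
\[
M^\varphi_t=\sigma\int_0^t\varphi'(X_s)\,dB_s+\int_0^t\!\!\int T(\Delta\varphi)\,d\widetilde N+\int_0^t\!\!\int\big(\Delta\varphi-T(\Delta\varphi)\big)\,dN .
\]
\end{defn}

The integrals exist by \eqref{kac}, the last being a finite sum. We use versions that are additive functionals under all $\Pm_x$; see \cite{CJPS}. The continuity required under \eqref{R} only selects a version of $\varphi$, by Lemma \ref{lem:R}.

For $\varphi\in C_c^\infty$, It\^o's formula gives $L^V=L^\omega$ with $\omega=\G_0\varphi+w$, where
\[
\G_0\varphi=\G\varphi-\int\big(\Delta\varphi-T(\Delta\varphi)\big)\Pi(dz).
\]
Now let $f\in\F$ be real, and continuous if \eqref{R} holds, and let $v\in\Lloc$ be real. We write $\G f+v$ for the weight $\big(f,\,v+\int(\Delta f-T(\Delta f))\Pi(dz)\big)$. Its functional is
\begin{equation}\label{L2}
f(X_t)-f(X_0)-\tM^f_t+L^v_t.
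\end{equation}
A signed measure $\nu$ with compact support corresponds to $\G(W*\nu)$, whose functional is $\int l(a,t)\nu(da)$ by Lemma \ref{lem:W}.

\begin{thm}[Closure of the local times]\label{thm:closure}
Let $q>0$, and let $\mathcal L$ be the closure, for convergence in $\Pm$-probability, of the real linear span of $\{l(a,e_q):a\in\R\}$.
\begin{enumerate}
\item[(i)] $\mathcal L=\{L^V_{e_q}:V\text{ is a generalized weight}\}$.
\item[(ii)] For every $V$ and $x\in(c,b)$, the variable $L^V_\tau$ is a limit in $\Pm_x$-probability of variables $L^{\omega_n}_\tau$ with bounded $\omega_n$.
\item[(iii)] If \eqref{R} holds, $\omega_n\in\Lloc$ are real and $L^{\omega_n}_{e_q}$ converges in $\Pm$-probability, then $L^{\omega_n}$ converges ucp under every $\Pm_x$.
\item[(iv)] The constant $1$ belongs to $\mathcal L$ if and only if \eqref{R} fails.
\end{enumerate}
\end{thm}

Under \eqref{R} the weights form a familiar space of distributions.

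\begin{cor}\label{cor:dist}
Let $S$ be a real distribution with compact support such that
\begin{equation}\label{H}
\int_\R|\widehat S(\xi)|^2\re\frac1{1+\Psi(\xi)}\,d\xi<\infty.
\end{equation}
Then $\varphi=W^{(1)}*S$ has a version in $\F$, and $S=\G\varphi-\varphi$ defines a generalized weight. If \eqref{R} holds, then $L^S$ is the ucp limit of the occupation times of mollifications of $S$, and every $L^V$ coincides on $[0,\tau]$ with some $L^S$. If $\sigma>0$, this $S$ can be chosen so that $\varphi=0$ on $(-\infty,c]$.
\end{cor}

\subsection{First passage times}

Fix $q\geq0$ and a generalized weight $V=(\varphi,w)$. For $r\in\R$ consider the condition
\begin{equation}\tag{J$_r$}\label{J}
\int_c^bJ_r(y)\,dy<\infty,\qquad J_r(y)=\int_{[c-y,0)}\one_{\{|\Delta\varphi(y,z)|>1\}}e^{r\Delta\varphi(y,z)}\,\Pi(dz).
\end{equation}
It always holds for $r=0$. It holds for all $r$ if $\varphi$ is bounded on $[c,b]$, in particular under \eqref{R}. For $\lambda\in\mathbb C$ with $r=\re\lambda$ satisfying \eqref{J}, put
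\begin{align*}
\A k(y)={}&\Big(q+\lambda w(y)-\frac{\lambda^2\sigma^2}2\varphi'(y)^2\Big)k(y)-\lambda\sigma^2\varphi'(y)k'(y)\\
&-\int\Big((e^{\lambda\Delta\varphi(y,z)}-1)k(y+z)-\lambda T(\Delta\varphi(y,z))k(y)\Big)\Pi(dz).
\end{align*}
This operator is chosen so that, wherever $\varphi$ and $k$ are smooth, a direct calculation gives
\begin{equation}\label{conj}
e^{-\lambda\varphi}\big(\G-q-\lambda(\G_0\varphi+w)\big)(e^{\lambda\varphi}k)=(\G-\A)k .
\end{equation}
By Lemma \ref{lem:volterra}, for $y\in[c,b]$ the Volterra equation
\begin{equation}\label{volterra}
k_\lambda(x,y)=W(x-y)+\int_y^xW(x-v)\,\A k_\lambda(\cdot,y)(v)\,dv,\qquad x\leq b,
\end{equation}
has a unique solution of the form $W(\cdot-y)+W*m$ with $m\in L^1(y,b)$. It is given by a convergent Neumann series. Our generalized scale function is
\[
\sW_\lambda(x,y)=e^{\lambda(\varphi(x)-\varphi(y))}k_\lambda(x,y).
\]
Suppose that $\varphi$ vanishes on $(-\infty,c]$ and is bounded on $[c,b]$. We then also put $\sZ_\lambda(x,c)=e^{\lambda\varphi(x)}\bar k_\lambda(x)$, where $\bar k_\lambda$ is the unique solution of the form $1+W*m$, $m\in L^1(c,b)$, to
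\begin{equation}\label{volterraZ}
\bar k_\lambda(x)=1+\int_c^xW(x-v)\,\A\bar k_\lambda(v)\,dv.
\end{equation}

\begin{thm}[Fluctuation identities]\label{thm:exit}
Let $\lambda\in\mathbb C$ and $r=\re\lambda$. Assume \eqref{J} and that $\sW_r(\cdot,c)>0$ on $(c,b]$; both assumptions hold automatically if $r=0$. Then $\sW_\lambda(b,c)\neq0$, and for $x\in(c,b)$,
\begin{equation}\label{up}
\Em_x\big(e^{-q\tau-\lambda L^V_\tau};\tau_b^+<\tau_c^-\big)=\frac{\sW_\lambda(x,c)}{\sW_\lambda(b,c)}.
\end{equation}
Put $\sg_\lambda(x,y)=\sW_\lambda(x,c)\sW_\lambda(b,y)/\sW_\lambda(b,c)-\sW_\lambda(x,y)$. For $y\in(c,b)$ and $z<c-y$,
\begin{align}
\int_0^\infty e^{-qt}\,\Em_x\big(e^{-\lambda L^V_t};X_t\in dy,\,t<\tau\big)\,dt&=\sg_\lambda(x,y)\,dy,\label{res}\\
\Em_x\big(e^{-q\tau-\lambda L^V_\tau};X_{\tau-}\in dy,\,X_\tau-X_{\tau-}\in dz\big)&=\sg_\lambda(x,y)\,dy\,\Pi(dz).\label{GS}
\end{align}
If $\varphi$ vanishes on $(-\infty,c]$ and is bounded on $[c,b]$, then
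\begin{equation}\label{down}
\Em_x\big(e^{-q\tau-\lambda L^V_\tau};\tau_c^-<\tau_b^+\big)=\sZ_\lambda(x,c)-\frac{\sW_\lambda(x,c)}{\sW_\lambda(b,c)}\sZ_\lambda(b,c).
\end{equation}
\end{thm}

For $\lambda=r$, \eqref{res} and \eqref{GS} are identities between positive measures. For complex $\lambda$ they may be integrated against any function that is integrable in the case $\lambda=r$. The exit at $c$ is covered for every $V$: use \eqref{GS} if $\sigma=0$, and \eqref{down} with Corollary \ref{cor:dist} if $\sigma>0$.

\subsection{Inverse local time and exponential moments}

Let $l^{-1}(a,t)=\inf\{s:l(a,s)>t\}$.

\begin{thm}\label{thm:inverse}
Let $W(0)=0$, $a\in(c,b)$ and $t\geq0$. Under the assumptions of Theorem \ref{thm:exit},
\[
\Em_a\Big(e^{-ql^{-1}(a,t)-\lambda L^V_{l^{-1}(a,t)}};l^{-1}(a,t)<\tau\Big)=\exp\Big(-\frac{t\,\sW_\lambda(b,c)}{\sW_\lambda(b,a)\sW_\lambda(a,c)}\Big).
\]
\end{thm}

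The next result shows that the assumptions on $r$ are sharp.

\begin{thm}\label{thm:range}
Let $r\in\R$ and $G(x)=\Em_x(e^{-q\tau-rL^V_\tau};\tau_b^+<\tau_c^-)$.
\begin{enumerate}
\item[(i)] Under \eqref{J} the following are equivalent:
\begin{enumerate}
\item[(a)] $G(x)<\infty$ for all $x\in(c,b)$;
\item[(b)] $\sW_{sr}(b,c)\neq0$ for all $s\in[0,1]$;
\item[(c)] $\sW_r(\cdot,c)>0$ on $(c,b]$.
\end{enumerate}
\item[(ii)] In general, if \eqref{J} and (c) hold with $[c,b]$ replaced by each $[c',b']\subset(c,b)$, then for $x\in(c,b)$,
\[
G(x)=\lim_{b'\uparrow b}\lim_{c'\downarrow c}e^{r(\varphi(b')-\varphi(b))}\frac{\sW_r(x,c')}{\sW_r(b',c')}\in(0,\infty].
\]
Otherwise $G(x)=\infty$ for some $x\in(c,b)$.
\end{enumerate}
\end{thm}

Under \eqref{R}, the function $\lambda\mapsto\sW_\lambda(b,c)$ is entire. Then (a) holds exactly when $r$ lies strictly between its largest negative zero and its smallest positive zero, a missing zero being read as $-\infty$ or $+\infty$.

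\begin{rmk}
If $V$ is a finite positive measure on $(c,b]$, then $L^V\geq0$, so the theorems apply with $\lambda=1$. They therefore contain Theorems 3.1--3.3 of \cite{LZ} and the two-sided identities of \cite{NP}. When $W(0)=0$, our $\sW_1(\cdot,y)$ is the function used in those papers: both solve the same exit problem on $[y,b]$, and both are asymptotic to $W(x-y)$ as $x\downarrow y$.
\end{rmk}

\begin{rmk}
The closure in Theorem \ref{thm:closure} is taken at $e_q$, where there are no barriers. At $\tau$ one can also form improper functionals whose weights blow up at $c$ or $b$. We do not classify these.
\end{rmk}

\subsection{Examples}

\paragraph{Sobolev weights and white noise.}
Condition \eqref{H} means $S\in H^{-1}$ if $\sigma>0$, and $S\in H^{-\alpha/2}$ if $X$ is stable of index $\alpha\in(1,2)$. For every $X$, the function $\re(1+\Psi)^{-1}$ is integrable because local times exist \cite[Chapter V]{Be96}. Hence white noise on a bounded interval satisfies \eqref{H} almost surely.

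\paragraph{Finite L\'evy measure.}
If $\sigma=0$ and $\Pi$ is finite, every Borel function $\varphi$ is allowed. With $w=-\int T(\Delta\varphi)\Pi(dz)$, the functional $L^V$ is the sum of the increments of $\varphi$ along the linear pieces of the path. Here \eqref{J} can fail.

\paragraph{Fractional derivatives.}
Let $\psi(\theta)=\theta^\alpha$ with $1<\alpha\leq2$, so that $W(x)=x_+^{\alpha-1}/\Gamma(\alpha)$. Let $0<\kappa<(\alpha-1)/2$ and $\delta=\alpha-1-\kappa$. Put $\varphi(y)=y_+^\delta\,\Gamma(-\kappa)/\Gamma(\alpha-\kappa)$. By scaling, $\Q\varphi(y)$ is a multiple of $y^{2\delta-\alpha}$ for $y>0$. Since $2\delta-\alpha>-1$, we have $\varphi\in\F$. Laplace transforms show that $V=\G\varphi$ is the finite part of $y_+^{-1-\kappa}$. As $l(\cdot,t)$ is H\"older continuous of order greater than $\kappa$ (see \cite{FG}), Lemma \ref{lem:moll} gives
\[
L^V_t=\int_0^\infty\frac{l(y,t)-l(0,t)}{y^{1+\kappa}}\,dy .
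\]
We claim that for imaginary $\lambda$ and $x<b$,
\begin{equation}\label{KS}
\Em_x\Big(e^{-\lambda L^V_{\tau_b^+}}\Big)=\frac{H(x)}{H(b)},\qquad
H(y)=\sum_{n\geq0}(\lambda y_+^\delta)^n\prod_{j=0}^{n-1}\frac{\Gamma(j\delta-\kappa)}{\Gamma(j\delta-\kappa+\alpha)}.
\end{equation}
Indeed, $\G y_+^s=y^{s-\alpha}\,\Gamma(s+1)/\Gamma(s+1-\alpha)$ for $y>0$, so $\G H=\lambda y^{-1-\kappa}H$ there. By \eqref{conj} with $q=0$, the function $k=e^{-\lambda\varphi}H$ satisfies $\G k=\A k$ off the origin. It is an entire power series in $y_+^\delta$ with no linear term. Since $2\delta-\alpha>-1$, it follows that $k=1+W*m$ with $m\in\Lloc$ and $m=\G k$ off the origin. Thus $k$ solves \eqref{volterraZ}, and $\sZ_\lambda(\cdot,c)=H$ for all $c<0$. Now \eqref{up} and \eqref{down} give $H(x)=\Em_x(e^{-\lambda L^V_\tau}H(X_\tau))$. Letting $c\to-\infty$ proves \eqref{KS}, because $X$ oscillates.

\section{Proofs of the main results}\label{sec:proof}

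\subsection{It\^o's formula for scale functions}

\begin{lem}\label{lem:moll}
Let $f\in\F$, let $\rho_n$ be probability densities supported in $[-1/n,1/n]$, and put $f_n=\rho_n*f$. Then $\Q(f_n-f)\to0$ in $\Lloc$ and $\tM^{f_n}\to\tM^f$ ucp. If $\rho_n$ is smooth, then
\[
f_n(X_t)=f_n(X_0)+L_t^{\rho_n*\G f}+\tM_t^{f_n}.
\]
\end{lem}
\begin{proof}
Convolution commutes with $f\mapsto(\sigma f',\Delta f)$. Translations in $y$ are continuous in $L^2(dy)$ and in $L^2(dy\otimes\Pi)$, locally in $y$. This proves the first claim. The second follows from Doob's inequality and \eqref{kac}. The third is It\^o's formula.
\end{proof}

\begin{lem}\label{lem:W}
We have $\G W^{(q)}=qW^{(q)}+\delta_0$ and $W\in\F$. If $\mu$ is a finite complex measure on $[c,b]$, then $k=W*\mu\in\F$ and
\begin{equation}\label{Wbound}
\sup_{y\leq b}|k(y)|+\Big(\int_c^b\Q k\,dy\Big)^{1/2}\leq C\|\mu\|.
\end{equation}
Put $L^\mu_t=k(X_t)-k(X_0)-\tM^k_t$. Then $L^\mu=L^m$ if $\mu=m\,dy$. Moreover, $L^{\delta_a}$ is a version of $l(a,\cdot)$, and $L^{\delta_c}=0$ on $[0,\tau_c^-]$. Finally, $L^\mu_t=\int l(a,t)\mu(da)$ almost surely, for fixed $t$ and for $t=\tau$.
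\end{lem}
\begin{proof}
For $\rho\in C_c^\infty$, the operator $\G$ multiplies the bilateral Laplace transform of $\rho*W^{(q)}$ by $\psi$. This gives the first identity.

Take smooth probability densities $\rho_n$ supported in $(-1/n,0)$, and let $f_n=\rho_n*W$. Then $\Q f_n=\G(f_n^2)-2f_n\rho_n\leq\G(f_n^2)$. For $0\leq\chi\in C_c^\infty$ we get $\int\chi\Q f_n\leq\int f_n^2\,\G^*\chi$, where $\G^*$ is the formal adjoint. The function $\G^*\chi$ is bounded and vanishes to the right of the support of $\chi$, so these integrals are bounded in $n$. Fatou's lemma, with weak compactness in $H^1$ if $\sigma>0$, shows that $W\in\F$. Minkowski's inequality now gives $k\in\F$ and \eqref{Wbound}.

Since $k$ is right-continuous, $\rho_n*k\to k$ pointwise. By Lemma \ref{lem:moll}, along a subsequence, almost surely $L_t^{\rho_n*\mu}\to L_t^\mu$ for all $t$. This proves the claim for $\mu=m\,dy$. It also proves the claim for $\delta_c$, since $\rho_n*\delta_c$ vanishes on $[c,\infty)$. Apply the case $\mu=m\,dy$ to the kernel in \eqref{lt} and use Lemma \ref{lem:moll} once more. This identifies $L^{\delta_a}$ with $l(a,\cdot)$. The last claim follows by integrating $L^{\rho_n*\delta_a}$ against $\mu(da)$, since after localization \eqref{kac} bounds the second moments uniformly in $n$ and $a$.
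\end{proof}

\subsection{Proofs of Theorem \ref{thm:closure} and Corollary \ref{cor:dist}}

We write $V_n=(\varphi_n,w_n)\to V=(\varphi,w)$ if $\varphi_n\to\varphi$ locally in measure, and if $\Q_0(\varphi_n-\varphi)\to0$ and $w_n\to w$ in $\Lloc$. Since $|T|$ is subadditive, so is $\varphi\mapsto(\int_I\Q_0\varphi)^{1/2}$ for each interval $I$. The convergence therefore comes from a pseudometric.

\begin{lem}\label{lem:R}
(i) Assume \eqref{R}. Every Borel $\varphi$ with $\Q_0\varphi\in\Lloc$ has a continuous version. If $V_n\to V$, then $\varphi_n\to\varphi$ locally uniformly.

(ii) If \eqref{R} fails, then for every point $y$ and every neighbourhood of it there are real $f_n\in C_c^\infty$, supported in that neighbourhood, with $f_n(y)=1$ and $\int(f_n^2+\Q f_n)\to0$.
\end{lem}
\begin{proof}
Plancherel's formula gives
\begin{equation}\label{planch}
\int(|f|^2+\Q f)\,dy=\frac1{2\pi}\int(1+2\re\Psi)|\widehat f|^2\,d\xi.
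\end{equation}
Let $f\in\F$ be real and bounded, and let $\chi\in C_c^\infty$ be real. From $\Delta(\chi f)=\chi(y)\Delta f+f(y+z)\Delta\chi$ we get
\begin{equation}\label{cut}
\int\Q(\chi f)\leq2\int\chi^2\,\Q f+2\int f^2\,\Q^*\chi.
\end{equation}
Here $\Q^*\chi(v)=\sigma^2\chi'(v)^2+\int(\chi(v)-\chi(v-z))^2\Pi(dz)$ is bounded and integrable.

(i) By \eqref{R}, \eqref{planch} and the Cauchy--Schwarz inequality, $\chi f$ has a continuous version, and
\[
\|\chi f\|_\infty^2\leq C\int\chi^2\,\Q f+C\int f^2(\chi^2+\Q^*\chi).
\]
Take $f=(|\varphi|-n)^+\wedge1$. Then $\Q f\leq\Q_0\varphi$, and the right side tends to $0$ as $n\to\infty$ by dominated convergence. So $\varphi$ is locally essentially bounded, and the choice $f=T(\varphi/n)$ yields a continuous version. The choice $f=|\varphi_n-\varphi|\wedge1$ gives the uniform convergence.

(ii) We may take $y=0$. Let $\widehat{g_n}=c_n\one_{[-n,n]}/(1+\re\Psi)$, with $c_n$ chosen so that $g_n(0)=1$. Then $c_n\to0$, and \eqref{planch} is at most $2c_n$ for $g_n$. Multiply $g_n$ by a fixed cutoff function and use \eqref{cut}.
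\end{proof}

\begin{lem}\label{lem:sum}
For two weights, $L^{V_1}+L^{V_2}$ is the functional of $(\varphi_1+\varphi_2,\,w_1+w_2+D)$, where $|D|\leq6(\Q_0\varphi_1\,\Q_0\varphi_2)^{1/2}$. If $V_n\to V$, then $M^{\varphi_n}-L^{w_n}\to M^\varphi-L^w$ ucp under every $\Pm_x$.
\end{lem}
\begin{proof}
The definition of $M^\varphi$ gives $M^{\varphi_1+\varphi_2}=M^{\varphi_1}+M^{\varphi_2}+L^D$, with
\[
D=\int\big(T(\Delta\varphi_1)+T(\Delta\varphi_2)-T(\Delta\varphi_1+\Delta\varphi_2)\big)\Pi(dz).
\]
The quantity $|T(u)+T(v)-T(u+v)|$ vanishes if $|u|,|v|\leq1/2$, and it is always at most $3\min(|T(u)|,|T(v)|)$. So it is at most $6|T(u)T(v)|$, which bounds $D$.

Apply this to $\varphi$ and $\varphi_n-\varphi$. It remains to show that $M^{\varphi_n-\varphi}\to0$ ucp. Up to the exit from a bounded interval $I$, \eqref{kac} bounds by $C\int_I\Q_0(\varphi_n-\varphi)$ both the variance of the martingale part and the expected number of terms in the last integral. This proves the claim.
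\end{proof}

The next lemma is the main step. It converts smallness in probability into smallness of the weight.

\begin{lem}\label{lem:key}
Let $\omega_n\in C_c^\infty$ be real, with $L^{\omega_n}_{e_q}\to0$ in $\Pm$-probability. Then $\omega_n=\G_0\varphi_n+w_n$, where $\varphi_n\in C_c^\infty$, $\varphi_n(0)\to0$ and $(\varphi_n,w_n)\to(0,0)$.
\end{lem}
\begin{proof}
We suppress $n$ where possible and take it large. For $s\in[0,1]$ put $h_s(y)=\Em_y\exp(isL^\omega_{e_q})$. This function is jointly continuous, and it is smooth in $y$ with bounded derivatives. The Feynman--Kac formula gives
\begin{equation}\label{FK}
(q-\G)h_s=q+is\omega h_s.
\end{equation}
Since $\G|h_s|^2=\Q h_s+2\re(\overline{h_s}\G h_s)$, it follows that $(q-\G)(1-|h_s|^2)=\Q h_s+q|1-h_s|^2$. That is,
\begin{equation}\label{var}
1-|h_s(x)|^2=\int u^{(q)}(y-x)\big(\Q h_s+q|1-h_s|^2\big)(y)\,dy.
\end{equation}
By hypothesis $\sup_s|1-h_s(0)|\to0$. Taking $x=0$, we get for every bounded interval $I$
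\begin{equation}\label{small}
\sup_{s\in[0,1]}\int_I\big(\Q h_s+|1-h_s|^2\big)\,dy\to0.
\end{equation}
Let $\tau^{\{y\}}$ be the hitting time of $y$. By \eqref{var} and the strong Markov property,
\[
1-|h_s(0)|^2\geq\Em\big(e^{-q\tau^{\{y\}}}\big)\big(1-|h_s(y)|^2\big).
\]
With positive probability $X$ goes below $-R$ and then above $R$, and it then hits every point of $[-R,R]$. Hence there are $R_n\to\infty$ such that
\[
\eta_n:=\sup\{1-|h_s(y)|^2:\ s\in[0,1],\ |y|\leq R_n+1\}\to0.
\]
On this rectangle write $h_s=|h_s|e^{i\theta_s}$, with $\theta_s(y)$ jointly continuous and $\theta_0=0$. Put $h=h_1$, $p=|h|$ and $\theta=\theta_1$.

We first show that $\theta_s$ is almost linear in $s$. Fix $y$ and let $d_s=\theta_s-s\theta$. The Cauchy--Schwarz inequality for covariances gives $|h_{s+t}-h_sh_t|\leq\eta_n$ for $s+t\leq1$. By continuity, $|d_{s+t}-d_s-d_t|\leq2\eta_n$. Let $d^*=\max_s|d_s|$. For $s\leq1/2$ we get $|d_s|\leq d^*/2+\eta_n$. For $s>1/2$ we get $|d_s|\leq|d_{1-s}|+2\eta_n$, because $d_1=0$. Thus $d^*\leq6\eta_n$, and
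\begin{equation}\label{linear}
|h_s-e^{is\theta}|\leq7\eta_n.
\end{equation}
Note that $\int_0^1|e^{isu}-1|^2ds=2(1-\frac{\sin u}u)\geq T(u)^2/4$. Hence, for $y,y+z\in[-R_n,R_n]$,
\begin{equation}\label{phase}
T(\theta)^2\leq C\Big(\int_0^1|1-h_s|^2ds+\eta_n^2\Big),\qquad
T(\Delta\theta)^2\leq C\Big(|\Delta h|^2+\int_0^1|\Delta h_s|^2ds\Big).
\end{equation}
For the second bound we use $|\Delta h|^2\geq2p(y)p(y+z)(1-\cos\Delta\theta)$ when $|\Delta\theta|\leq1$, and \eqref{linear} when $|\Delta\theta|>1$. We also have $|h'|^2=p'^2+p^2\theta'^2$.

Choose a real $\varphi_n\in C_c^\infty$ equal to $-\theta$ on $[-R_n,R_n]$, and put $w_n=\omega_n-\G_0\varphi_n$. For $y$ in a fixed bounded interval, the jumps with $y+z<-R_n$ have $\Pi$-mass at most $\varepsilon_n:=\Pi(-\infty,-R_n/2)\to0$. So \eqref{small} and \eqref{phase} show that $\varphi_n(0)\to0$, that $\varphi_n\to0$ locally in measure, and that $\Q_0\varphi_n\to0$ in $\Lloc$.

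Finally, \eqref{FK} gives $\omega=-\im(\G h/h)-q\im(1/h)$. Substituting $h=pe^{i\theta}$, we obtain
\[
w_n=-q\im\frac1h-\sigma^2\frac{\theta'p'}p-\int_{y+z\geq-R_n}\Big(\frac{p(y+z)}{p(y)}\sin\Delta\theta-T(\Delta\theta)\Big)\Pi(dz)+O(\varepsilon_n).
\]
Since $|\Delta p|\leq|\Delta h|$ and $|\sin u-T(u)|\leq2T(u)^2$, this gives
\[
|w_n|\leq C\big(|1-h|+\Q h+\Q_0\varphi_n+\varepsilon_n\big).
\]
Hence $w_n\to0$ in $\Lloc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
We first note that $\mathcal L$ is also the closure of $\{L^\omega_{e_q}:\omega\in C_c^\infty\text{ real}\}$. One inclusion follows from \eqref{lt}. For the other, $\Em\,l(a,e_q)^2\leq2\|u^{(q)}\|_\infty^2$, by the argument for \eqref{kac} and Fatou's lemma. So a variable in $L^2$ that is orthogonal to all $l(a,e_q)$ is orthogonal to $L^\omega_{e_q}=\int\omega(a)l(a,e_q)\,da$. By approximation, $\mathcal L$ then contains $L^\omega_{e_q}$ for all real $\omega\in\Lloc$.

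\emph{Every weight is a limit.} Let $V$ be a weight and $F$ a finite set. We construct $\varphi_n\in C_c^\infty$ with $(\varphi_n,w)\to V$ and $\varphi_n\to\varphi$ on $F$. By dominated convergence $(nT(\varphi/n),w)\to V$, so for the first property we may assume that $\varphi$ is bounded. Then $\varphi\in\F$. Mollifying by Lemma \ref{lem:moll}, and multiplying by cutoff functions equal to $1$ on large intervals, we obtain $(\varphi_n,w)\to V$. Under \eqref{R} the convergence on $F$ follows from Lemma \ref{lem:R}(i). Otherwise we add to $\varphi_n$ multiples of the functions in Lemma \ref{lem:R}(ii), so that $\varphi_n=\varphi$ on $F$, at an arbitrarily small cost.

Take bounded $w_n\to w$ in $\Lloc$ and put $\omega_n=\G_0\varphi_n+w_n$. Let $x\in F$, and let $\zeta$ be a finite random time such that the $\Pm_x$-law of $X_\zeta$ is absolutely continuous off $F$. By Lemma \ref{lem:sum}, $L^{\omega_n}_\zeta\to L^V_\zeta$ in $\Pm_x$-probability. The choice $\zeta=e_q$, $F=\{0\}$ shows that $L^V_{e_q}\in\mathcal L$. The choice $\zeta=\tau$, $F=\{c,x,b\}$ is allowed by the compensation formula, and it proves (ii).

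\emph{Every limit comes from a weight.} Let $L^{\omega_n}_{e_q}\to Y$ in probability, with $\omega_n\in C_c^\infty$. By Lemma \ref{lem:key} we may pass to a subsequence such that $\omega_{j+1}-\omega_j=\G_0\varphi_j+w_j$, with $\varphi_j\in C_c^\infty$ and
\[
|T(\varphi_j(0))|+\Big(\int_{-j}^j\big(T(\varphi_j)^2+\Q_0\varphi_j\big)\Big)^{1/2}+\int_{-j}^j|w_j|\leq2^{-j}.
\]
Put $\varphi^{(n)}=\sum_{j<n}\varphi_j$. By Lemma \ref{lem:sum}, $L^{\omega_n}$ is the functional of a weight $(\varphi^{(n)},w^{(n)})$, and for each bounded interval $I$ and large $n$,
\[
\int_I|w^{(n+1)}-w^{(n)}|\leq2^{-n}\Big(1+6\Big(\int_I\Q_0\varphi^{(n)}\Big)^{1/2}\Big)\leq C_I2^{-n}.
\]
So $w^{(n)}$ has a limit $w$ in $\Lloc$. The sequence $\varphi^{(n)}$ converges at $0$ and almost everywhere. Let $\varphi$ be its limit where it exists, and $0$ elsewhere. Under \eqref{R} the convergence is locally uniform by Lemma \ref{lem:R}(i), and if $\sigma>0$ it also holds in $H^1_{\mathrm{loc}}$. By Fatou's lemma, $V=(\varphi,w)$ is a weight and $(\varphi^{(n)},w^{(n)})\to V$. Since $X_{e_q}$ has a density, Lemma \ref{lem:sum} gives $Y=L^V_{e_q}$. This proves (i).

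For (iii) we may assume $\omega_n\in C_c^\infty$, after changes that tend to $0$ in $\Lloc$. Apply Lemma \ref{lem:key} to $\omega_{n_j}-\omega_{m_j}$ for arbitrary $n_j,m_j\to\infty$. Lemmas \ref{lem:R}(i) and \ref{lem:sum} then show that $L^{\omega_n}$ is Cauchy for ucp convergence.

For (iv), if \eqref{R} fails, then $V=(-\one_{\{0\}},0)$ has $L^V_{e_q}=1$ almost surely. If \eqref{R} holds, every $L^V$ is right-continuous and starts at $0$, so $L^V_{e_q}=1$ almost surely is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
By \eqref{uq}, $\varphi$ is a multiple of $e^{\Phi(1)y}$ minus a distribution with Fourier transform $\widehat S/(1+\Psi)$. By \eqref{planch} and \eqref{H} the latter belongs to $\F$. Lemma \ref{lem:W} gives $\G\varphi-\varphi=S$.

Assume \eqref{R}. By \eqref{L2} and Lemma \ref{lem:moll}, the functional of any weight $\G f+v$ is the ucp limit of $L^{\rho_n*(\G f+v)}$. Taking $\rho_n$ supported in $(-1/n,0)$, we see that on $[0,\tau]$ it depends only on the restriction of the distribution $\G f+v$ to $(c,b+1)$.

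Now let $V=(\varphi,w)$ be any weight, and let $f=\chi\varphi$, where $\chi\in C_c^\infty$ equals $1$ on $[c-1,b+1]$. On $[0,\tau]$, the functionals of $V$ and $(f,w)$ differ by the occupation time of the bounded function $\int(T(\Delta\varphi)-T(\Delta f))\Pi(dz)$. So $L^V$ agrees there with the functional of $\G f+v$ for some integrable $v$ supported in $[c,b]$.

We have
\[
|\Psi|^2\re\frac1{1+\Psi}\leq1+\re\Psi,\qquad \re\frac1{1+\Psi}\leq\frac1{1+\re\Psi}.
\]
Hence $\G f$ and all integrable functions satisfy \eqref{H}. Outside a large compact interval $\G f$ is an integrable function. Removing this tail from $\G f+v$ gives $S$.

If $\sigma>0$, then $S\in H^{-1}$, so $S=v_1'$ with $v_1\in L^2_{\mathrm{loc}}$. Replace $S$ by $(v_1\one_{(c,b+1)})'$. This does not change the functional on $[0,\tau]$, and the continuous function $W^{(1)}*S$ then vanishes on $(-\infty,c]$.
\end{proof}

\subsection{The Volterra equation}

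Fix $r\in\R$ satisfying \eqref{J}. Let $\mathcal S$ be the closed strip of those $\lambda$ whose real part lies between $0$ and $r$. We call a function \emph{regular} if it is continuous on $\mathcal S$ and holomorphic in its interior. By Schwarz reflection, two regular functions that agree on the imaginary axis are equal. Let $\mathcal M$ be the Banach space of finite complex measures on $[c,b]$. For $\mu\in\mathcal M$, let $K_\lambda\mu$ be the restriction of $\A(W*\mu)$ to $[c,b]$.

\begin{lem}\label{lem:volterra}
For $\lambda\in\mathcal S$, $K_\lambda$ is a bounded operator from $\mathcal M$ into $L^1(c,b)\subset\mathcal M$. The series $\sum_nK_\lambda^n=(1-K_\lambda)^{-1}$ converges in norm and is regular in $\lambda$. The unique solutions of \eqref{volterra} and \eqref{volterraZ} are
\[
k_\lambda(\cdot,y)=W*(1-K_\lambda)^{-1}\delta_y,\qquad\bar k_\lambda=1+W*(1-K_\lambda)^{-1}\A1.
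\]
The function $k_\lambda(x,c)/W(x-c)$ extends continuously to $\mathcal S\times[c,b]$, with value $1$ at $x=c$.
\end{lem}
\begin{proof}
Where $|\Delta\varphi|\leq1$, the integrand in $\A k$ equals
\[
(e^{\lambda\Delta\varphi}-1)\Delta k+(e^{\lambda\Delta\varphi}-1-\lambda\Delta\varphi)k(y).
\]
Where $|\Delta\varphi|>1$, we bound its terms separately. For $k$ vanishing on $(-\infty,c)$ and $y\in[c,b]$ this gives
\begin{equation}\label{Abound}
|\A k(y)|\leq C\Big(\beta(y)\sup_{v\leq y}|k(v)|+\big(\Q_0\varphi(y)\,\Q k(y)\big)^{1/2}\Big),
\end{equation}
where $\beta=1+|w|+\Q_0\varphi+J_r\in L^1(c,b)$. The bound holds with absolute values inside the $\Pi$-integral, and it is locally uniform in $\lambda\in\mathcal S$. If $\varphi$ is bounded on $(-\infty,b]$, it also holds for $k$ that are constant on $(-\infty,c)$.

Partition $[c,b]$ into consecutive intervals $I_1,\dots,I_n$. Almost everywhere on $I_j$, the function $K_\lambda\mu$ depends only on the restriction of $\mu$ to $I_1\cup\dots\cup I_j$. By \eqref{Wbound} and \eqref{Abound},
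\[
\int_{I_j}|K_\lambda\mu|\leq C\Big(\int_{I_j}\beta+\Big(\int_{I_j}\Q_0\varphi\Big)^{1/2}\Big)\sum_{i\leq j}|\mu|(I_i),
\]
with $C$ independent of the partition. For a fine enough partition, the factor in front of the sum is at most $1/4$. Then $K_\lambda$ has norm at most $1/2$ for the equivalent norm $\sum_j2^{-j}|\mu|(I_j)$. So the series converges, locally uniformly in $\lambda$, and the two formulas follow.

Dominated convergence shows that $\lambda\mapsto K_\lambda$ is continuous in norm, and Morera's theorem gives holomorphy. Finally, with $m_\lambda=\sum_{n\geq1}K_\lambda^n\delta_c\in L^1(c,b)$,
\[
\frac{k_\lambda(x,c)}{W(x-c)}=1+\int_c^x\frac{W(x-v)}{W(x-c)}\,m_\lambda(v)\,dv.
\]
The ratio in the integrand lies in $[0,1]$, which gives the last claim.
\end{proof}

Put $\cE^\lambda_t=\exp(\lambda M^\varphi_t-\lambda L^w_t-qt)$, so that
\begin{equation}\label{gauge}
e^{-qt-\lambda L^V_t}=e^{\lambda(\varphi(X_0)-\varphi(X_t))}\cE^\lambda_t,\qquad|\cE^\lambda_t|\leq1+\cE^r_t\quad(\lambda\in\mathcal S).
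\end{equation}

\begin{lem}\label{lem:mart}
Let $\nu$ be $f\,dy$ with $f\in L^1(c,b)$, or let $\nu=\delta_a$ with $a\in(c,b)$ and $W(0)=0$. Let $k=C_0+W*\mu$, where $\mu=C_1\delta_c+\A k\,dy-\nu$ on $[c,b]$. Assume that $C_0=0$ or that $\varphi$ is bounded on $(-\infty,b]$. Then
\[
Y_t=k(X_t)\cE^\lambda_t+\int_0^t\cE^\lambda_s\,dL^\nu_s,
\]
stopped at $\tau$, is a $\Pm_x$-local martingale for $x\in(c,b)$.
\end{lem}
\begin{proof}
On $[0,\tau]$, Lemma \ref{lem:W} gives $dk(X_t)=\A k(X_t)\,dt-dL^\nu_t+d\tM^k_t$. By It\^o's formula,
\begin{align*}
\frac{d\cE^\lambda_t}{\cE^\lambda_{t-}}={}&\lambda\sigma\varphi'\,dB_t+\lambda\int T(\Delta\varphi)\,d\widetilde N+\int\big(e^{\lambda\Delta\varphi}-1-\lambda T(\Delta\varphi)\big)\,dN\\
&+\Big(\frac{\lambda^2\sigma^2}2\varphi'^2-\lambda w-q\Big)dt.
\end{align*}
The covariation of $k(X)$ and $\cE^\lambda$ has differential
\[
\cE^\lambda_{t-}\Big(\lambda\sigma^2\varphi'k'\,dt+\int(e^{\lambda\Delta\varphi}-1)\Delta k\,dN\Big).
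\]
In the product rule, the integrands against $N$ therefore add up to $\cE^\lambda_{t-}$ times
\[
(e^{\lambda\Delta\varphi}-1)k(y+z)-\lambda T(\Delta\varphi)k(y),\qquad y=X_{t-}.
\]
By \eqref{Abound} this function is integrable on $(c,b)\times(-\infty,0)$ for $dy\otimes\Pi$, so the integral can be compensated. The $dt$ terms then cancel by the definition of $\A$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:exit}, \ref{thm:inverse} and \ref{thm:range}}

\paragraph{Imaginary exponents.}
Let $\re\lambda=0$. Then $|\cE^\lambda|\leq1$, so the process $Y$ of Lemma \ref{lem:mart} is dominated by an integrable variable, and $Y_0=\Em_xY_\tau$. Take $k=k_\lambda(\cdot,c)$ and $\nu=0$. On $\U^c$ we have $k(X_\tau)=0$, because either $X_\tau<c$ or $W(0)=0$. Hence
\begin{equation}\label{up2}
k_\lambda(x,c)=k_\lambda(b,c)\,\Em_x(\cE^\lambda_\tau;\U).
\end{equation}
The left side is nonzero for $x$ near $c$, so $k_\lambda(b,c)\neq0$.

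For $\nu$ as in Lemma \ref{lem:mart}, Fubini's theorem applied to the Neumann series gives
\[
k^\nu_\lambda:=W*(1-K_\lambda)^{-1}\nu=\int k_\lambda(\cdot,y)\,\nu(dy).
\]
Apply the lemma to $k_\lambda(\cdot,c)k^\nu_\lambda(b)/k_\lambda(b,c)-k_\lambda^\nu$, which vanishes at $X_\tau$. We obtain
\begin{equation}\label{res2}
\Em_x\int_0^\tau\cE^\lambda_s\,dL^\nu_s=\int\Big(\frac{k_\lambda(x,c)}{k_\lambda(b,c)}k_\lambda(b,y)-k_\lambda(x,y)\Big)\nu(dy).
\end{equation}
When $\bar k_\lambda$ is defined, the function $\bar k_\lambda-k_\lambda(\cdot,c)\bar k_\lambda(b)/k_\lambda(b,c)$ takes the value $\one_{\U^c}$ at $X_\tau$. So
\begin{equation}\label{down2}
\Em_x(\cE^\lambda_\tau;\U^c)=\bar k_\lambda(x)-\frac{k_\lambda(x,c)}{k_\lambda(b,c)}\bar k_\lambda(b).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:range}(i)]
If $s\in[0,1]$ and $k_{sr}(\cdot,c)\geq0$ on $[c,b]$, then $k_{sr}(X,c)\cE^{sr}$ is a nonnegative local martingale on $[0,\tau]$. Therefore
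\begin{equation}\label{super}
k_{sr}(x,c)\geq k_{sr}(b,c)\,\Em_x(\cE^{sr}_\tau;\U).
\end{equation}
With $s=1$, this shows that (c) implies (a).

Assume (a). By \eqref{gauge} both sides of \eqref{up2} are regular, so \eqref{up2} holds on $\mathcal S$. As before, it follows that $k_\lambda(b,c)\neq0$ on all of $\mathcal S$. In particular (b) holds.

Assume (b), and suppose that (c) fails. We have $k_0(x,c)=W^{(q)}(x-c)>0$ on $(c,b]$. By the last claim of Lemma \ref{lem:volterra}, there is a first $s\in(0,1]$ for which $k_{sr}(\cdot,c)$ has a zero $x\in(c,b]$, and $k_{sr}(\cdot,c)\geq0$ for this $s$. By (b), $k_{sr}(b,c)>0$ and $x<b$. This contradicts \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
We have just seen that \eqref{up2} holds and $k_\lambda(b,c)\neq0$ on $\mathcal S$. Let $\nu\geq0$. By assumption and Lemma \ref{lem:volterra}, for a large constant $C$ we have
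\[
|k_r^\nu|\leq C'W(\cdot-c)\leq Ck_r(\cdot,c)\quad\text{on }(-\infty,b].
\]
Lemma \ref{lem:mart}, applied to $Ck_r(\cdot,c)-k^\nu_r$, gives a nonnegative local martingale. Hence $\Em_x\int_0^\tau\cE^r_s\,dL^\nu_s<\infty$. Likewise $\bar k_r$ is continuous and equals $1$ at $c$, so $\bar k_r+Ck_r(\cdot,c)\geq0$ for large $C$. This gives $\Em_x(\cE_\tau^r;\U^c)<\infty$. Both sides of \eqref{res2} and \eqref{down2} are thus regular, and these identities hold on $\mathcal S$.

By \eqref{gauge}, the identities \eqref{up2}, \eqref{res2} and \eqref{down2} give \eqref{up}, \eqref{res} and \eqref{down}. The class of test functions in \eqref{res} is enlarged by monotone convergence for $\lambda=r$, and then by dominated convergence. Finally, $M^\varphi$ has jumps $\varphi(X_t)-\varphi(X_{t-})$, so
\[
L^V_\tau=\varphi(X_{\tau-})-\varphi(x)-M^\varphi_{\tau-}+L^w_\tau.
\]
The compensation formula now turns \eqref{res} into \eqref{GS}.
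\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Since $X=a$ at time $l^{-1}(a,t)$, the left side equals
\[
F_\lambda(t)=\Em_a\big(\cE^\lambda_{l^{-1}(a,t)};l^{-1}(a,t)<\tau\big).
\]
The strong Markov property gives $F_\lambda(t+s)=F_\lambda(t)F_\lambda(s)$. By a change of variable and \eqref{res2} with $\nu=\delta_a$,
\[
\int_0^\infty F_\lambda(t)\,dt=\Em_a\int_0^\tau\cE^\lambda_s\,l(a,ds)=\frac{k_\lambda(a,c)k_\lambda(b,a)}{k_\lambda(b,c)}=\frac{\sW_\lambda(a,c)\sW_\lambda(b,a)}{\sW_\lambda(b,c)}.
\]
For imaginary $\lambda$ we have $F_\lambda(0+)=1$, so $F_\lambda$ is an exponential function and the formula follows.

The function $F_r$ is positive, multiplicative and integrable, hence finite. So $F_\lambda(t)$ is regular in $\lambda$. Property (c) passes from $[c,b]$ to $[c,a]$, and property (a) passes to $[a,b]$. By the proof of Theorem \ref{thm:range}(i), $k_\lambda(a,c)k_\lambda(b,a)\neq0$ on $\mathcal S$. The right side of the formula is therefore regular as well, and the formula holds on $\mathcal S$.
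\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(ii)]
For $c<x\leq y\leq b$ put
\[
m(x,y)=\Em_x\big(\cE^r_{\tau_y^+};\tau_y^+<\tau_c^-\big)\in(0,\infty].
\]
Then $G(x)=e^{r(\varphi(x)-\varphi(b))}m(x,b)$ and $m(x,b)=m(x,b')m(b',b)$ for $x\leq b'\leq b$.

Suppose first that \eqref{J} and (c) hold on all subintervals. By \eqref{up2} and monotone convergence,
\[
m(x,b')=\lim_{c'\downarrow c}\frac{k_r(x,c')}{k_r(b',c')}.
\]
On $\U$, almost surely $\tau^+_{b'}\uparrow\tau_b^+$ as $b'\uparrow b$, and $X$ is continuous at $\tau_b^+$. So $\cE^r_{\tau_{b'}^+}\to\cE^r_{\tau_b^+}$ on $\U$. Apply Fatou's lemma to $\cE^r_{\tau_{b'}^+}$ and to $\cE^r_{\tau_b^+}/\cE^r_{\tau_{b'}^+}$. This gives $\liminf m(x,b')\geq m(x,b)$ and $\liminf m(b',b)\geq1$. Hence $m(x,b')\to m(x,b)$, which is the stated formula.

If \eqref{J} holds on some $[c',b']$ and (c) fails there, part (i) gives $m(x,b')=\infty$ for some $x\in(c',b')$. Then $G(x)=\infty$.

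It remains to treat the case where \eqref{J} fails on $I=[c',b']$. Take $x\in(c,c')$ and put
\[
\Xi_t=\sup_{s\leq t}|\log\cE^r_s|+\#\{s\leq t:|M^\varphi_s-M^\varphi_{s-}|>1\}.
\]
By \eqref{kac}, $\sup_{y\in[c,b]}\Pm_y(\Xi_\tau>n)\to0$ as $n\to\infty$. For $y\in I$, both $\Pm_y(\U)$ and $g(x,y)$ are bounded below by a positive constant. Using also \eqref{kac} with $j=2$ and the Cauchy--Schwarz inequality, we find $n$ and $\varepsilon>0$ such that
\[
\Pm_y(\U,\,\Xi_\tau\leq n)\geq\varepsilon\quad(y\in I),\qquad
\Em_x\big(L^f_\tau;\Xi_\tau\leq n\big)\geq\varepsilon\int_If
\]
for all $f\geq0$ supported in $I$. In particular $m(y,b)\geq\varepsilon e^{-n}$ on $I$.

Consider the jump times $s<\tau$ with $X_{s-},X_s\in I$, $|\varphi(X_s)-\varphi(X_{s-})|>1$ and $\Xi_{s-}\leq n$. There are at most $n+1$ of them. Sum $\cE^r_\tau\one_\U$ over these times, and use the strong Markov property and the compensation formula. We obtain
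\[
(n+1)\,m(x,b)\geq\varepsilon^2e^{-2n}\int_{c'}^{b'}\!\!\int_{[c'-y,0)}\one_{\{|\Delta\varphi|>1\}}e^{r\Delta\varphi}\,\Pi(dz)\,dy=\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Be96} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Be97} J. Bertoin. Cauchy's principal value of local times of L\'evy processes with no negative jumps via continuous branching processes. \emph{Electron. J. Probab.} 2 (1997), no. 6.
\bibitem{BY} P. Biane and M. Yor. Valeurs principales associ\'ees aux temps locaux browniens. \emph{Bull. Sci. Math.} 111 (1987), 23--101.
\bibitem{CZ} Z.-Q. Chen and T.-S. Zhang. Girsanov and Feynman--Kac type transformations for symmetric Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 475--505.
\bibitem{ChZ} K. L. Chung and Z. Zhao. \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, 1995.
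\bibitem{CJPS} E. \c{C}inlar, J. Jacod, P. Protter and M. J. Sharpe. Semimartingales and Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 161--219.
\bibitem{EW} N. Eisenbaum and A. Walsh. An optimal It\^o formula for L\'evy processes. \emph{Electron. Commun. Probab.} 14 (2009), 202--209.
\bibitem{FG} P. J. Fitzsimmons and R. K. Getoor. Limit theorems and variation properties for fractional derivatives of the local time of a stable process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 28 (1992), 311--333.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{Ku} K. Kuwae. Stochastic calculus over symmetric Markov processes without time reversal. \emph{Ann. Probab.} 38 (2010), 1532--1569.
\bibitem{KKR} A. Kuznetsov, A. E. Kyprianou and V. Rivero. The theory of scale functions for spectrally negative L\'evy processes. arXiv:1104.1280.
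\bibitem{LaRZ} D. Landriault, J.-F. Renaud and X. Zhou. Occupation times of spectrally negative L\'evy processes with applications. arXiv:1012.3448.
\bibitem{LP} B. Li and Z. Palmowski. Fluctuations of Omega-killed spectrally negative L\'evy processes. arXiv:1603.07967.
\bibitem{LZ} B. Li and X. Zhou. Local times for spectrally negative L\'evy processes. arXiv:1705.01289.
\bibitem{LoRZ} R. L. Loeffen, J.-F. Renaud and X. Zhou. Occupation times of intervals until first passage times for spectrally negative L\'evy processes. arXiv:1207.1592.
\bibitem{NP} K. Noba and J.-L. P\'erez. Fluctuation theory for spectrally negative L\'evy processes killed by additive functionals. arXiv:2604.19924.
\bibitem{OY} Y. Oshima and T. Yamada. On some representations of continuous additive functionals locally of zero energy. \emph{J. Math. Soc. Japan} 36 (1984), 315--339.
\bibitem{RC} V. Rivero and J. Contreras. Ray Knight theorems for spectrally negative L\'evy processes. \emph{Electron. J. Probab.} 29 (2024), no. 109.
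\bibitem{SS} A. M. Savchuk and A. A. Shkalikov. Sturm--Liouville operators with singular potentials. \emph{Math. Notes} 66 (1999), 741--753.
\bibitem{Xu} W. Xu. Stochastic Volterra equations for local times of spectrally positive L\'evy processes with Gaussian components. arXiv:2411.15485.
\end{thebibliography}

\end{document}
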